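\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pl}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\by}{\bar y}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\PP}{\overline{\mathbb{P}}}
\newcommand{\Mat}{\mathrm{Mat}_N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{\bfseries A Covariant Action for Chiral Higher Spin Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiral Higher Spin Gravity is known in spacetime as a light-cone action and as a system of covariant equations, the minimal model of arXiv:2205.07794. We construct a local, Lorentz invariant and gauge invariant spacetime action for it, to all orders and for any cosmological constant. The action has one irreducible spin-tensor per helicity and extends to a solution of the classical master equation. We prove that its Euler--Lagrange equations are equivalent to the known covariant equations. We also prove that in flat space its light-cone reduction is exactly the known cubic action. Hence the covariant equations and the light-cone action describe the same theory to all orders.
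\end{abstract}

\tableofcontents

\section{Introduction}

Few Higher Spin Gravities (HiSGRA's) are both local and have propagating fields \cite{Snow}. In four dimensions there is conformal HiSGRA, whose covariant action is known \cite{BGS}, and there is Chiral Theory \cite{Met,PS} together with its contractions \cite{Pon}. Chiral Theory contains a field $\varphi_\lambda$ of every integer helicity, which may be matrix-valued. In the light-cone gauge its action is \cite{Met,PS,STT}
\begin{equation}\label{LC}
S_{\rm lc}=-\int d^4x\,\tr\Big[\frac12\sum_\lambda\varphi_{-\lambda}\Box\varphi_\lambda
+\frac13\sum_{\lambda_1,\lambda_2,\lambda_3}\frac{\ell^{\,\Sigma-1}}{\Gamma(\Sigma)}\,\PP^{\,\Sigma}\,\varphi_{\lambda_1}\varphi_{\lambda_2}\varphi_{\lambda_3}\Big].
\end{equation}
Here $\Sigma=\lambda_1+\lambda_2+\lambda_3>0$ and $\PP=\beta_1\bar p_2-\beta_2\bar p_1$, where $\beta_i$ and $\bar p_i$ are the derivative $\pl^+$ and one transverse derivative acting on the $i$-th field. The rescaling $\varphi_\lambda\to(\pl^+)^{-\lambda}\varphi_\lambda$ restores the familiar denominators $\beta_1^{\lambda_1}\beta_2^{\lambda_2}\beta_3^{\lambda_3}$.

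Sharapov, Skvortsov, Sukhanov and Van Dongen \cite{SSSV}, building on \cite{SV}, found covariant equations in the form of a Free Differential Algebra (FDA). These were extended to $(A)dS_4$ in \cite{SS}, and their vertices were made explicit in \cite{SSV,SS26}. Two problems remained. The first is to find an action: covariant spacetime actions exist for two contractions \cite{KST}, whereas the recent account \cite{SS26} describes the full covariant theory as available only through its equations. The second is to show that the FDA is the theory \eqref{LC}. So far the two have been matched through their cubic amplitudes \cite{SV,Gua}.

The closest earlier work comes from twistor theory. Tran \cite{Tran} proposed a Moyal-deformed Chern--Simons action containing an undetermined term; its spacetime form involves $\Box^{-1}$. Mason and Sharma \cite{MS} gave a complete twistor action and obtained the three-point amplitudes from it. They set up its reduction to spacetime for the Yang--Mills-type contraction, and suggested that the resulting vertices beyond the cubic ones are gauge artifacts. They did not work out the spacetime action of the Moyal theory or its relation to the FDA.

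We solve both problems. Our fields are $\Mat$-valued spin-tensors $\Phi_{A(2s-1),A'}$, $s\ge1$, of helicity $+s$, and $\Psi^{A(2s)}$, $s\ge0$, of helicity $-s$.

\begin{theorem}\label{main}
The action $S[\Phi,\Psi]$ defined by \eqref{action} and \eqref{recursion} has the following properties.
\begin{enumerate}
\item[(a)] It is manifestly Poincar\'e invariant and local. A vertex with $n$ fields of helicities $\lambda_i$, of which $n_+$ are positive, has $2(\sum\lambda_i-n+3)-n_+$ derivatives. The action is gauge invariant and extends to a local solution of the classical master equation.
\item[(b)] Its Euler--Lagrange equations are locally equivalent, in the sense of Section \ref{sec:min}, to the FDA of \cite{SSSV} expanded around flat space.
\item[(c)] Its light-cone reduction equals \eqref{LC}. All reduced vertices with four or more fields vanish off shell.
\end{enumerate}
For $\Lambda\neq0$ the action of Section \ref{sec:ads} is local, is gauge invariant and extends to a solution of the master equation. Its equations are locally equivalent to the FDA of \cite{SS} expanded around $(A)dS_4$.
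\end{theorem}

We also answer a question raised in \cite{SSSV}: no Lorentz covariant change of frame of the flat $A_\infty$-algebra leaves only finitely many structure maps.

Several ingredients are borrowed. The cubic functional \eqref{CS} is the action of \cite{MS}, written algebraically. Reduction along twistor lines in harmonic gauge is due to \cite{Wood,BMS}, and its BV form for self-dual Yang--Mills theory to \cite{Mov}. The algebra $\cJ$ below is the Jouanolou model of the punctured plane \cite{FHK}; its higher products were studied in \cite{Zeng}. Polishchuk \cite{Pol} proved that such products are unique up to homotopy and rescaling. We need a stronger uniqueness statement, vertex by vertex, and prove it directly. The variable $\by$ is eliminated by Fedosov's method \cite{Fed}.

Section \ref{sec:min} recalls homotopy transfer and Section \ref{sec:free} treats the free action. Theorem \ref{main} is proved in Section \ref{sec:chiral}. The uniqueness of the FDA vertices and their non-termination are established in the two appendices.

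\section{Minimal models and actions}\label{sec:min}

We give gauge parameters degree $0$, fields degree $1$ and equations degree $2$. An $A_\infty$-structure on a graded space $V$ is recorded by its field equations
\[
E(a)=d_0a+I(a)=0,\qquad I(a)=\nu a+O(a^2).
\]
Here $a$ is a generic element of total degree one with coefficients in an auxiliary graded associative algebra. This keeps track of the order of the arguments and of all signs. For a differential graded (dg) algebra, $I(a)=\nu a+aa$.

A \emph{contraction} of $(V,d_0)$ onto $(W,d_W)$ consists of chain maps $i:W\to V$, $p:V\to W$ and a homotopy $h$ with
\[
pi=1,\qquad 1-ip=d_0h+hd_0,\qquad h^2=0,\qquad hi=0,\qquad ph=0 .
\]
We use the following standard result; see \cite{GLS,Markl} for (i) and \cite{Kaj} for (ii).

\begin{lemma}\label{HT}
Let $h\nu$ be locally nilpotent, and define $a(w)$, $w\in W$, by iterating
\begin{equation}\label{tree}
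a(w)=iw-hI(a(w)).
\end{equation}
\begin{enumerate}
\item[(i)] $E_W(w)=d_Ww+pI(a(w))$ is an $A_\infty$-structure on $W$, and $w\mapsto a(w)$ is an $A_\infty$-morphism with a homotopy inverse. At each order these maps and homotopies are finite sums of compositions of $i$, $p$, $h$ and the structure maps of $V$.
\item[(ii)] Let $d_0$ and $I$ be cyclic for a nondegenerate pairing, so that $E$ is the gradient of an action $S_V$. Let $\im h$ be orthogonal to itself and to $\im i$. Then $E_W$ is the gradient of $S_W(w)=S_V(a(w))$. When $w$ has components of all degrees, $S_W$ solves the classical master equation.
\end{enumerate}
\end{lemma}

Two consequences will be useful. First, the linear part $a_1(w)$ of $a(w)$ is the unique element of $iw+\im h$ annihilated by $h(d_0+\nu)$, and $a_1$ intertwines the linear differentials. Second, in case (ii) the quadratic and cubic parts of $S_W$ are those of $S_V$ evaluated on $a_1(w)$. Indeed, the nonlinear part of $a(w)$ lies in $\im h$, which is orthogonal to $(d_0+\nu)a_1(w)\in\im i+\im h$.

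All our spaces will be graded by a \emph{weight}, equal to $2\lambda-2$ for helicity $\lambda$. We allow infinite sums whose weights are bounded above. A map is \emph{local} if each of its components is a polydifferential operator of finite order.

Two systems are \emph{locally equivalent} if they are connected by transfers with local $i,p,h$ and by local isomorphisms. This amounts to adding and eliminating generalized auxiliary fields \cite{BG}. Solutions are then mapped to solutions by local formulas in both directions. On any open set these maps induce a bijection between gauge classes of perturbative solutions, i.e.\ formal series around the vacuum \cite{Kon}.

\section{Free action}\label{sec:free}

Fields are complex and live on an open set $X\subset\mathbb R^4$ of any signature. We set $\epsilon^{01}=\epsilon_{01}=1$, $u^A=\epsilon^{AB}u_B$ and $y_A=y^B\epsilon_{BA}$, and likewise for primed indices. We write $\pl_{AA'}=\pl/\pl x^{AA'}$ and $\Box=\pl_{00'}\pl_{11'}-\pl_{01'}\pl_{10'}$.

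\paragraph{Harmonics.} Let $R=\CC[y^A,u_A]/(u_Ay^A-1)$ be the algebra of functions on $SL(2)$. In $R$ we have $y^Au_B-u^Ay_B=\delta^A_B$. By the Peter--Weyl theorem, $R$ is the direct sum of the spaces of harmonics
\[
T^{p,q}=T_{A_1\dots A_{p+q}}\,y^{A_1}\cdots y^{A_p}u^{A_{p+1}}\cdots u^{A_{p+q}},\qquad T\text{ symmetric}.
\]
Let $D$ be the derivation with $Du^A=y^A$ and $Dy^A=0$. Then $DT^{p,q}=q\,T^{p+1,q-1}$. Define
\[
KT^{p,q}=\tfrac1{q+1}T^{p-1,q+1}\quad(p>0),\qquad KT^{0,q}=0 .
\]
If $P_y$ and $P_u$ project onto the harmonics with $q=0$ and with $p=0$ respectively, then
\begin{equation}\label{KD}
KD=1-P_y,\qquad DK=1-P_u,\qquad P_yK=KP_u=0 .
\end{equation}
The invariant average $\langle f\rangle$ is the $T^{0,0}$-component of $f$. It vanishes on monomials with unequal numbers of $y$ and $u$, and
\begin{equation}\label{avg}
\langle y^{A_1}\cdots y^{A_n}u_{B_1}\cdots u_{B_n}\rangle=\frac1{(n+1)!}\sum_{\pi\in S_n}\delta^{A_1}_{B_{\pi(1)}}\cdots\delta^{A_n}_{B_{\pi(n)}} .
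\end{equation}
We have $\langle Df\rangle=0$. The harmonics $T^{p,q}$ pair only with those of type $(q,p)$, so $\im K$ is orthogonal to $\CC[u]$.

Adjoin an odd variable $\theta$ of degree one. The commutative dg algebra $\cJ=R\oplus\theta R$, with differential $\delta=\theta D$, has cohomology
\[
H=H^0\oplus H^1=\CC[y]\oplus\theta\,\CC[u].
\]
By \eqref{KD}, $h=K\pl_\theta$ contracts $\cJ$ onto $H$, with $p(f+\theta g)=P_yf+\theta P_ug$. The average identifies $H^1$ with the graded dual of $H^0$.

\paragraph{Superfields.} Adjoin two more odd variables $\psi^{A'}$ of degree one, and put
\begin{gather*}
\cT=C^\infty(X)\otimes\cJ[\psi]\otimes\Mat,\qquad Q=\theta D+\psi^{A'}\nabla_{A'},\\
\nabla_{A'}=y^A\pl_{AA'},\qquad \pl_{A'}=u^A\pl_{AA'} .
\end{gather*}
The weights of $y,u,\psi,\theta$ are $1,-1,-1,-2$. We keep only even total weights, i.e.\ integer helicities. Define
\[
\Tr(\theta\psi^{0'}\psi^{1'}f)=\int d^4x\,\tr\langle f\rangle ,
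\]
and let $\Tr$ vanish in lower degrees. Then $Q^2=0$ and $\Tr Qf=0$; as usual, total derivatives are dropped.

Apply Lemma \ref{HT} with $d_0=\theta D$, $\nu=\psi^{A'}\nabla_{A'}$, $h=K\pl_\theta$ and the pairing $\Tr(fg)$. The operator $h\nu$ raises the degree in $\psi$ and is therefore nilpotent. The image of $h$ contains no $\theta$ and has coefficients in $\im K$, so the orthogonality conditions hold. The reduced space is
\[
\cW=C^\infty(X)\otimes H[\psi]\otimes\Mat .
\]
It contains gauge parameters $c(y)$ in degree $0$, antifields in degrees $2$ and $3$, and in degree $1$ the fields $\psi^{A'}\Phi_{A'}+\theta\Psi$, where
\[
\Phi_{A'}=\sum_{s\ge1}\Phi_{A(2s-1),A'}\,y^A\cdots y^A,\qquad \Psi=\sum_{s\geq0}\Psi_s,\quad \Psi_s=\Psi^{A(2s)}u_A\cdots u_A .
\]
On fields, $a_1=\theta\Psi+\psi^{A'}\alpha_{A'}$ with
\begin{equation}\label{alpha}
\alpha_{A'}=\Phi_{A'}+K\nabla_{A'}\Psi=\Phi_{A'}+\sum_s\tfrac1{2s+1}\pl_{A'}\Psi_s .
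\end{equation}
The linear differential on $\cW$ is $m_1=p\nu i-p\nu h\nu i$. By weight counting the second term acts only on the scalar. Since $\nabla_{A'}\pl^{A'}=-\Box$, it sends $\theta\Psi_0$ to $-\psi^{0'}\psi^{1'}\Box\Psi_0$. Thus $\frac12\Tr(aQa)$ reduces to
\begin{equation}\label{S2}
S_2=\int d^4x\,\tr\Big[\sum_{s\ge1}\tfrac1{2s+1}\Psi^{A(2s)}\pl_{AA'}\Phi_{A(2s-1)}{}^{A'}-\tfrac12\Psi_0\Box\Psi_0\Big].
\end{equation}
This is the free action of \cite{KST} together with a scalar field.

\section{Chiral action}\label{sec:chiral}

The proof of Theorem \ref{main} consists of four transfers,
\[
\text{FDA}\longleftarrow\cE\longrightarrow\cT\longrightarrow\cW\longrightarrow\cW_{\rm lc}.
\]
The first three are local, and the last one inverts only $\pl^+$. We begin with the third, which defines the action.

\subsection{Action to all orders}\label{sec:action}

Consider the even derivations of weight $-1$
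\[
L_{A'}=\pl_{A'}+\theta\,\frac{\pl}{\pl\psi^{A'}} .
\]
They commute with each other. They also commute with $Q$, because $[\theta D,\pl_{A'}]=\theta\nabla_{A'}$ and $[\psi^{B'}\nabla_{B'},\theta\,\pl/\pl\psi^{A'}]=-\theta\nabla_{A'}$. Hence
\begin{equation}\label{ast}
f\ast g=\mathrm{mult}\circ\exp\big(\ell\,\epsilon^{A'B'}L_{A'}\otimes L_{B'}\big)(f\otimes g)
\end{equation}
makes $(\cT,Q)$ a dg algebra. The term of order $\ell^r$ lowers the weight by $2r$, so the product is well defined and local.

We have $\Tr L_{A'}f=0$ and $\epsilon^{A'B'}L_{A'}L_{B'}=0$. It follows that $\Tr(f\ast g)=\Tr(fg)$. The algebra is therefore cyclic, with action
\begin{equation}\label{CS}
S_\cT[a]=\Tr\big(\tfrac12\,aQa+\tfrac13\,a\ast a\ast a\big).
\end{equation}
By Lemma \ref{HT}, with the contraction of Section \ref{sec:free}, $S=S_\cT[a(w)]$ is a solution of the master equation on $\cW$. We now write out its classical part.

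\paragraph{Components.} Let $\circ$ be the product \eqref{ast} with $L_{A'}$ replaced by $\pl_{A'}$. Since $\theta^2=0$,
\[
f\ast g=f\circ g+\ell\,\epsilon^{A'B'}\Big(\theta\frac{\pl f}{\pl\psi^{A'}}\circ\pl_{B'}g+\pl_{A'}f\circ\theta\frac{\pl g}{\pl\psi^{B'}}\Big).
\]
For $a=\theta\Psi+\psi^{A'}a_{A'}$ this gives $Qa+a\ast a=\psi^{0'}\psi^{1'}F+\theta\psi^{A'}G_{A'}$, where
\begin{align*}
F&=\nabla_{A'}a^{A'}+a_{A'}\circ a^{A'},\\
G_{A'}&=Da_{A'}-\nabla_{A'}\Psi+J_{A'}(\Psi,a),\\
J_{A'}(\Psi,a)&=[\Psi,a_{A'}]_\circ-\ell\,\{a^{B'},\pl_{B'}a_{A'}\}_\circ .
\end{align*}
The braces denote the anticommutator. Substituting into \eqref{CS} and \eqref{tree}, we obtain the action
\begin{equation}\label{action}
\boxed{\;S[\Phi,\Psi]=\int d^4x\,\tr\Big\langle\Psi F-\tfrac12\,a_{A'}Da^{A'}-\tfrac{\ell}{3}\,\pl_{A'}a_{B'}\,\{a^{A'},a^{B'}\}_\circ\Big\rangle\;}
\end{equation}
in which $a_{A'}$ is the iterative solution of
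\begin{equation}\label{recursion}
\boxed{\;a_{A'}=\Phi_{A'}+K\big(\nabla_{A'}\Psi-J_{A'}(\Psi,a)\big).\;}
\end{equation}
The recursion says that $KG_{A'}=0$. The Euler--Lagrange equations are $P_yF=0$ and $P_uG_{A'}=0$.

\paragraph{First orders.} The quadratic part of \eqref{action} is \eqref{S2}. With $\alpha$ from \eqref{alpha} and $J=J(\Psi,\alpha)$, the next two terms are
\begin{align*}
S_3&=\int d^4x\,\tr\big\langle\Psi\,(\alpha_{A'}\circ\alpha^{A'})-\tfrac\ell3\,\pl_{A'}\alpha_{B'}\{\alpha^{A'},\alpha^{B'}\}_\circ\big\rangle ,\\
S_4&=\tfrac12\int d^4x\,\tr\big\langle J^{A'}KJ_{A'}\big\rangle .
\end{align*}
Formula \eqref{avg} turns these into contractions of spinor indices. At order $\ell^0$, the term $\Psi\Phi\Phi$ is the vertex of higher spin self-dual Yang--Mills theory \cite{KST}. The second term of $S_3$ contains all the $(+,+,+)$ vertices.

\paragraph{Gauge invariance.} Given $c(x,y)$, solve by iteration
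\[
\xi=c-KY,\qquad Y=[\Psi,\xi]_\circ-\ell\,\{a^{B'},\pl_{B'}\xi\}_\circ .
\]
Then $S$ is invariant under
\begin{equation}\label{gauge}
\delta_c\Phi_{A'}=P_y\big(\nabla_{A'}\xi+[a_{A'},\xi]_\circ\big),\qquad \delta_c\Psi=P_uY .
\end{equation}
To see this, note that $S_\cT$ is invariant under $\delta_\xi a=Q\xi+[a,\xi]_\ast$. The $\theta$-component of this variation is $D\xi+Y=P_uY$. Its $\psi$-component differs from the variation of $a_{A'}(\Phi,\Psi)$ induced by \eqref{gauge} by an element of $\im K$. Since $KG_{A'}=0$, the functional $S_\cT$ is stationary in these directions.

\paragraph{Locality.} The operator $K$ contains no spacetime derivatives, and each order of \eqref{recursion} involves finitely many terms of fixed weights. The trace is nonzero only in weight $-4$. Hence an $n$-point vertex of order $\ell^r$ satisfies $\sum(2\lambda_i-2)-2r=-4$, that is, $r=\sum\lambda_i-n+2$.

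Next give $\pl_{AA'}$, $\psi$ and $\ell$ the dimensions $1$, $-1$ and $-2$. Then $Q$, $\ast$ and $h$ are dimensionless. Each $\Phi$ enters with one $\psi$, and the trace requires two. The vertex therefore has $2r+2-n_+$ derivatives. This proves part (a).

\subsection{Equivalence to the FDA}\label{sec:FDA}

\paragraph{Vertices.} The FDA for the one-forms $\omega(y,\by)$ and zero-forms $C(y,\by)$ comes from an $A_\infty$-algebra $\mathbb A\otimes B$. Here $B$ is the tensor product of $\Mat$ and the Weyl algebra in $\by$. We need the following facts \cite{SSSV,SS,SSV}, which are summarized in \cite[Sections 2.2 and 3]{SS26}.
\begin{itemize}
\item $\mathbb A$ is a minimal $A_\infty$-algebra on the sum of $\CC[y]$ and its dual. Its $m_2$ consists of the Moyal product, which is commutative for $\Lambda=0$, and the dual bimodule structure.
\item After its value is paired with a dual element, $m_{k+2}$ is a function of two algebra elements $a,b$ and $k+1$ module elements $\gamma$. Its symbol is $p_{ab}^k$ times a power series in $p_{a\gamma}$, $p_{b\gamma}$ and $\Lambda p_{ab}$, where $p_{ij}$ contracts the $y$-derivatives of two arguments.
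\item $m_3(y^A,y^B,1)$ is a nonzero multiple of $\epsilon^{AB}$.
\end{itemize}
Identify the module with $H^1$, so that a term of $C$ of degree $m$ in $y$ has weight $-m-2$. The second fact then implies that the vertices are Lorentz invariant and do not raise the weight.

\begin{proposition}\label{rigid}
Consider two minimal $A_\infty$-structures on $H$ that are Lorentz invariant and do not raise the weight. Suppose that they have the same $m_2$, whose weight-preserving part is the product induced from $\cJ$, and the same $m_3(y^A,y^B,\theta)$. Then all their structure maps coincide.
\end{proposition}

The proof is in Appendix \ref{app:rigid}.

Transferring the product of $\cJ$ to $H$ gives a structure of this kind, with $m_3(a,b,\theta)=\pm P_y(aKb)$. Take $a=(\zeta_Ay^A)^n$ and $b=(\chi_Ay^A)^m$. Using $P_y=1-KD$ we find
\[
P_y(aKb)=-\frac{n}{n+m}\,\epsilon^{AB}\zeta_A\chi_B\,(\zeta_Cy^C)^{n-1}(\chi_Cy^C)^{m-1},
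\]
which is nonzero for $n=m=1$. Rescaling $C$ by $\kappa$ multiplies $m_{k+2}$ by $\kappa^k$. Proposition \ref{rigid} therefore shows that \emph{the transferred maps are exactly the vertices of \cite{SSSV}}, up to the normalization of $C$ and the overall sign of $\omega$.

As a check, the cubic vertex of \cite{SSSV} gives the same coefficient:
\[
nm\int_{0\le t_1\le t_2\le1}(1-t_1)^{n-1}(1-t_2)^{m-1}\,dt_1dt_2=\frac n{n+m}.
\]
The commutativity of $\cJ$ also accounts for the shuffle identities found in \cite{SS26}.

\paragraph{From $\cE$ to the FDA.} Give $\by$ weight one, write $\bp_{A'}=\pl/\pl\by^{A'}$, and consider the dg algebra
\[
\cE=\Omega^\bullet(X)\otimes\cJ[[\by]]\otimes\Mat,\qquad d_0=d+\delta,\qquad \star=\exp\big(\ell\,\epsilon^{A'B'}\bp_{A'}\otimes\bp_{B'}\big).
\]
The homotopy of $\cJ$ anticommutes with $d$. Transfer along it therefore produces the equations associated with $\mathbb A\otimes B$ for $w=\omega+\theta C$. This is the FDA; the parameter $\ell\neq0$ can be absorbed into $\by$.

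Put $\mu^{A'}=-y_Ax^{AA'}$ and $\eta^{A'}=d\mu^{A'}$. Flat space is the solution
\[
\omega_0=\tfrac1{2\ell}\,\eta_{A'}\by^{A'}-\tfrac1{4\ell}\,\mu_{A'}\eta^{A'},\qquad d\omega_0+\omega_0\star\omega_0=0 .
\]
The first term is the vierbein. The second term is central and is needed only for flatness, so $[\omega_0,\cdot\,]_\star=-\eta^{A'}\bp_{A'}$.

Substitute $w\to\omega_0+w$ and $a\to\omega_0+a$ into \eqref{tree}. Since $h(\omega_0\star\omega_0)=0$, we get the same recursion with $\nu=[\omega_0,\cdot\,]_\star$. The operator $h\nu$ raises the form degree and is nilpotent. Hence the FDA expanded around $\omega_0$ is a local transfer of $(\cE,\cD,\star)$, where
\[
\cD=d+\delta-\eta^{A'}\bp_{A'} .
\]

\paragraph{From $\cE$ to $\cT$.} Set $\psi^{A'}=u_A\,dx^{AA'}$. Then $dx^{AA'}=y^A\psi^{A'}+u^A\eta^{A'}$, so that $\cE=\cT[\eta][[\by]]$. Moreover $\delta\psi^{A'}=\eta^{A'}\theta$ and $\delta\eta^{A'}=0$. In these variables
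\begin{equation}\label{Dsplit}
\cD=Q+\eta^{A'}(L_{A'}-\bp_{A'}).
\end{equation}
The operator $\tau=\exp(\by^{A'}L_{A'})$ is local and invertible, and
\[
\tau^{-1}\cD\tau=Q-\eta^{A'}\bp_{A'}.
\]
On elements of total degree $n>0$ in $(\by,\eta)$ define $h_0=-\frac1n\by^{A'}\pl/\pl\eta^{A'}$, and set $h_0=0$ for $n=0$. This is the de Rham homotopy for $-\eta^{A'}\bp_{A'}$, and it anticommutes with $Q$. We obtain a local contraction of $(\cE,\cD)$ onto $(\cT,Q)$, with inclusion $\tau$, projection $\by=\eta=0$ and homotopy $\tau h_0\tau^{-1}$.

For $f,g\in\cT$ we have $\bp_{A'}\tau f=\tau L_{A'}f$ and $\tau(fg)=(\tau f)(\tau g)$. Therefore
\[
\tau f\star\tau g=\tau(f\ast g).
\]
The homotopy annihilates this product, so the transferred structure is exactly $(\cT,Q,\ast)$. Together with the transfer $\cT\to\cW$ of Section \ref{sec:action}, this proves part (b).

\subsection{Light-cone gauge}\label{sec:lc}

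Let $\pl^+=\pl_{10'}$ be invertible, and let $\bar p$ stand for $\pl_{11'}$. As usual, vertices are now rational functions of the $\beta_i$.

\paragraph{Gauge fixing.} Put $e_{j,k}=(y^0)^j(y^1)^k$ for $j,k\ge0$, and let $e_{-j-1,-k-1}$ be the dual basis of $H^1$. By \eqref{avg},
\[
e_{-j-1,-1}=(j+1)\,\theta\,u_0^{\,j}.
\]
Multiplication by $y^0$ or $y^1$ raises the corresponding index by one, and gives zero if that index is $-1$.

Define $Ze_{j,k}=e_{j,k-1}$ for $k\ne0$ and $Ze_{j,0}=0$. On $\cW$ introduce
\[
q=\psi^{0'}y^1\pl^+,\qquad \sigma=\frac1{\pl^+}\,Z\,\frac{\pl}{\pl\psi^{0'}} .
\]
Then $1-q\sigma-\sigma q$ projects onto the subspace $\cW_{\rm lc}$ spanned by $\psi^{0'}e_{j,0}$, $e_{-j-1,-1}$ and their products with $\psi^{1'}$. We apply Lemma \ref{HT} with $d_0=q$, $\nu=m_1-q$ and homotopy $\sigma$. Its hypotheses hold for the following reasons.
\begin{itemize}
\item The image of $\sigma$ is spanned by elements that have no $\psi^{0'}$ and have $k\neq-1$. It is orthogonal to itself and to $\cW_{\rm lc}$.
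\item Every term of $\nu$ contains $\psi^{1'}$, except for $\psi^{0'}y^0\pl_{00'}$. Combined with $\sigma$, this last term shifts $(j,k)$ to $(j+1,k-1)$. Hence $\sigma\nu$ is nilpotent in each weight.
\end{itemize}
This transfer imposes the light-cone gauge $\pl\Phi_{0'}/\pl y^1=0$ and eliminates the non-dynamical components by their own equations. No ghosts remain, and there is one field per helicity:
\begin{equation}\label{wlc}
w=\sum_{\lambda>0}\psi^{0'}e_{2\lambda-1,0}\,\pl^+\varphi_\lambda-\sum_{\lambda\le0}e_{2\lambda-1,-1}\,\varphi_\lambda .
\end{equation}

\paragraph{No higher vertices.} Assign charge $+1$ to $y^1$ and $\pl_{0A'}$, charge $-1$ to $u_1$, $\theta$ and $\psi^{A'}$, and charge $0$ to $y^0$, $u_0$ and $\pl_{1A'}$. On $R$ this charge is a combination of the weight and a Lorentz generator, so it respects the harmonic decomposition. The element $e_{j,k}$ has charge $k$.

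The operators $D$ and $\nabla_{A'}$ have charge $1$, the operator $K$ has charge $-1$, and $\pl_{A'}$ is neutral. Consequently $Q$, $L_{A'}$, $h$, $q$, $\sigma$ and all inclusions and projections are neutral. Every term of \eqref{wlc} has charge $-1$. The trace selects the terms whose $(y,u,\theta,\psi)$-dependence has charge $-3$.

It follows that the reduced $n$-point vertex is homogeneous of degree $3-n$ in the derivatives $\pl_{0A'}$. It is also polynomial in them, because only $\pl^+=\pl_{10'}$ has been inverted. Therefore \emph{all vertices with $n\ge4$ vanish, and the cubic vertex does not contain $\pl_{0A'}$}.

\paragraph{Quadratic term.} For $\lambda>0$ take $\Phi_{A'}=e_{2\lambda-1,0}\,\pl_{1A'}\varphi_\lambda$. Then
\[
\nabla_{A'}\Phi^{A'}=e_{2\lambda,0}\,\Box\varphi_\lambda ,
\]
so $m_1(\psi^{A'}\Phi_{A'})$ is annihilated by $\sigma$. This $\Phi$ is therefore the linear solution $a_1(w)$. The only component of $\theta\Psi$ that pairs with $e_{2\lambda,0}$ is $-e_{-2\lambda-1,-1}\varphi_{-\lambda}$. Also $\Psi_0=-\varphi_0$. Thus \eqref{S2} becomes the first term of \eqref{LC}.

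\paragraph{Cubic term.} Since the vertex does not contain $\pl_{0A'}$, it is determined off shell by its values on plane waves $\mathbf e$ with
\[
\pl_{0A'}\mathbf e=0,\qquad \pl_{1A'}\mathbf e=k_{A'}\mathbf e,\qquad k_{A'}=(\beta,\bar p).
\]
On such waves $\nabla_{A'}=y^1k_{A'}$ and $\pl_{A'}=-u_0k_{A'}$. For a polynomial $f(y^0,u_0)$ write $f'=\pl f/\pl u_0$, so that $Df=-y^1f'$. Define
\[
\alpha[f]=(\psi^{A'}k_{A'}f-\theta f')\,\mathbf e .
\]
Direct substitution gives
\begin{equation}\label{waves}
Q\,\alpha[f]=0,\qquad L_{A'}\alpha[f]=-k_{A'}\,\alpha[u_0f].
\end{equation}
Choose $f_\lambda=(y^0)^{2\lambda-1}$ for $\lambda>0$ and $f_\lambda=u_0^{1-2\lambda}$ for $\lambda\le0$. Then $\alpha[f_\lambda]$ differs from \eqref{wlc} with $\varphi_\lambda=\mathbf e$ by an element of $\im\sigma$ in the first case, and by an element of $\im h$ in the second. It is also $Q$-closed. By the uniqueness of $a_1$, it is the image of this wave under the linear maps $\cW_{\rm lc}\to\cW\to\cT$.

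The cubic vertex is thus $\frac13\Tr\big((\alpha[f_{\lambda_1}]\ast\alpha[f_{\lambda_2}])\,\alpha[f_{\lambda_3}]\big)$. By \eqref{waves},
\[
\alpha[f_1]\ast\alpha[f_2]=\sum_{r\ge0}\frac{(\ell\,\PP)^r}{r!}\,\alpha[u_0^rf_1]\,\alpha[u_0^rf_2].
\]
Momentum conservation gives $k_{1A'}k_2^{A'}=k_{2A'}k_3^{A'}=k_{3A'}k_1^{A'}=\PP$, and hence
\[
\alpha[g_1]\,\alpha[g_2]\,\alpha[g_3]=-\theta\psi^{0'}\psi^{1'}\;\PP\;(g_1g_2g_3)' .
\]
By \eqref{avg}, the average $\langle((y^0)^ju_0^{\,k})'\rangle$ equals $1$ if $k=j+1$ and vanishes otherwise. For the monomial $u_0^{2r}f_{\lambda_1}f_{\lambda_2}f_{\lambda_3}$ this condition reads $r=\Sigma-1$. The vertex is therefore
\[
-\frac13\,\frac{\ell^{\,\Sigma-1}}{(\Sigma-1)!}\,\PP^{\,\Sigma}
\]
for $\Sigma>0$, and zero otherwise. This proves part (c).

\subsection{Cosmological constant}\label{sec:ads}

\paragraph{Vertices.} The derivative in $y^A$ extends to $\cJ$ by
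\[
\sd_Ay^B=\delta_A^B,\qquad \sd_Au_B=-u_Au_B,\qquad \sd_A\theta=-2u_A\theta .
\]
One checks on the generators that the $\sd_A$ preserve the relation $u_Ay^A=1$, commute with each other and commute with $\delta$. They have weight $-1$, and $y^A\sd_A$ is the weight operator. They also satisfy
\begin{equation}\label{parts}
\langle\sd_Af-2u_Af\rangle=0,\qquad f\in R .
\end{equation}
By weight and Lorentz covariance only $f=y^B$ needs checking, and this case follows from \eqref{avg}.

Write $Y^I=(y^A,\by^{A'})$, $\pl_I=(\sd_A,\bp_{A'})$ and $\Pi^{IJ}=\mathrm{diag}(\Lambda\epsilon^{AB},\epsilon^{A'B'})$. Equip $\cE$ with the product
\[
\star_\Lambda=\exp(\ell\,\Pi^{IJ}\pl_I\otimes\pl_J).
\]
Transfer to $H$ makes $H^0$ the Weyl algebra. By \eqref{parts}, the functional $\theta f\mapsto\langle f\rangle$ is a trace for the deformed product on $\cJ$, so $H^1$ is the dual bimodule. The $\Lambda$-terms lower the weight and do not affect $m_3(y^A,y^B,\theta)$. By Proposition \ref{rigid}, the transferred equations are the FDA of \cite{SS}, with their deformation parameter proportional to $\ell\Lambda$.

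\paragraph{Background.} The functions $\hat Y^I=(y^A,\by^{A'}+\mu^{A'})$ are annihilated by the \emph{flat} differential $\cD$. The dual derivations are
\[
\hat\pl_A=\sd_A-x_A{}^{A'}\bp_{A'},\qquad \hat\pl_{A'}=\bp_{A'} .
\]
They commute with each other and with $\cD$. Let $\hat\star=\exp(\ell\,\Pi^{IJ}\hat\pl_I\otimes\hat\pl_J)$.

Put $x^2=\det(x^{AA'})$ and $\rho=(1+\Lambda x^2)^{-1/2}$, and define
\[
U=\exp\big(\Lambda\,x^A{}_{A'}\by^{A'}\sd_A\big)\,\rho^{\,y^A\sd_A-\by^{A'}\bp_{A'}} .
\]
This is a local automorphism of the pointwise product of $\cE$, and it commutes with $\delta$. Using $x^B{}_{C'}x_B{}^{A'}=-x^2\delta^{A'}_{C'}$ we find
\[
U\hat Y=\rho\,\big(y^A+\Lambda x^A{}_{A'}\by^{A'},\ \by^{A'}+y^Bx_B{}^{A'}\big)=:g(x)Y .
\]
These four functions have Poisson brackets $\Pi^{IJ}$, so $g(x)\in Sp(4)$. Conjugation by $U$ preserves the span of the $\pl_I$ over $C^\infty(X)$. It therefore sends the $\hat\pl_I$ to the derivations dual to $gY$, and turns $\hat\star$ into $\star_\Lambda$.

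The derivations $Y^I\pl_J$ span $gl(4)$. Both $U$ and the term $\eta^{A'}\bp_{A'}$ are built from them, so $U\cD U^{-1}=d+\delta+\Gamma$ with a $gl(4)$-valued one-form $\Gamma$. This form is fixed by $(d+\Gamma)(gY)=0$, so it is a flat $sp(4)$-connection. Hence $\Gamma=[\omega_0,\cdot\,]_{\star_\Lambda}$ for a flat $\omega_0$ quadratic in $Y$.

At $\by=0$ we have $\Gamma\by^{A'}=-\rho^2\eta^{A'}$. The vierbein is therefore $dx^{AA'}/(1+\Lambda x^2)$, which is $(A)dS_4$ in stereographic coordinates. As in Section \ref{sec:FDA}, the FDA expanded around $\omega_0$ is a local transfer of $(\cE,d+\delta+\Gamma,\star_\Lambda)$. The map $U$ identifies this algebra with $(\cE,\cD,\hat\star)$.

\paragraph{Action.} By \eqref{Dsplit}, $\tau(\cT)$ consists of those $f$ for which both $f$ and $\cD f$ are free of $\eta$. Since $\sd_A\psi^{A'}=-u_A\psi^{A'}$, the $\hat\pl_I$ preserve $\eta$-free elements. They also commute with $\cD$, so they preserve $\tau(\cT)$. Thus $\hat\pl_I\tau=\tau L_I$, where $L_{A'}$ is as before and
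\[
L_A=\sd_A-x_A{}^{A'}L_{A'} .
\]
The four $L_I$ commute with each other and with $Q$, because $\tau$ is injective on $\cT$. The transfer $\cE\to\cT$ now gives the product
\[
\ast_\Lambda=\exp(\ell\,\Pi^{IJ}L_I\otimes L_J).
\]

It remains to check cyclicity. If the top coefficient of an element of $\cT$ is $f$, then the top coefficient of its image under $L_A$ is
\[
\sd_Af-4u_Af-x_A{}^{A'}\pl_{A'}f .
\]
Since $\pl_{A'}x_A{}^{A'}=2u_A$, this equals $\sd_Af-2u_Af$ up to a total derivative. Hence $\Tr\circ L_A=0$ by \eqref{parts}, and $\ast_\Lambda$ is cyclic.

Lemma \ref{HT} now yields the action
\begin{gather*}
S_\Lambda[w]=\Tr\big(\tfrac12\,aQa+\tfrac13\,a\ast_\Lambda a\ast_\Lambda a\big),\\
a=w-K\pl_\theta\big(\psi^{A'}\nabla_{A'}a+a\ast_\Lambda a\big),
\end{gather*}
and shows that it solves the master equation. The helicities fix the number of $\Pi$'s in a vertex as before, so $S_\Lambda$ is local. This completes the proof of Theorem \ref{main}.

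The quadratic part of $S_\Lambda$ is still \eqref{S2}, as expected for conformally invariant free equations in conformally flat coordinates. Lorentz rotations about $x=0$ are manifest. The full isometry algebra acts through the $Q$-closed gauge parameters quadratic in $(y,\mu)$.

\section{Conclusions and discussion}

Chiral Theory has a local covariant spacetime action, given by \eqref{action} and \eqref{recursion}. Its fields are those of the free theory, and each vertex follows from finitely many algebraic operations. The FDA is an unfolded form of its equations, and \eqref{LC} is its light-cone form. In particular, the quartic and higher covariant vertices are gauge artifacts in flat space, as suggested in \cite{MS}.

The results are classical and perturbative, and the fields are complex. The action is written around a fixed background of constant curvature. We have not compared the $(A)dS_4$ action with the light-cone vertices of \cite{MetAdS}. Since a solution of the master equation is now available, the questions about counterterms and anomalies raised in \cite{SSSV} can be posed for an explicit local BV action. It would be interesting to answer them, and to find a background independent form of \eqref{action}.

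\appendix

\section{Uniqueness of the vertices}\label{app:rigid}

We prove Proposition \ref{rigid}. Letters $a,b,c$ denote elements of $H^0$, and $C,C'$ elements of $H^1$. The part of $H^0$ of weight $n$ is the Lorentz module $S^n$ of spin $n/2$. The part of $H^1$ of weight $-m-2$ is $S^m$.

Decompose the difference of the two structures according to the number of arguments, $k+2\ge3$, and the drop in weight, $2r\geq0$. The drop is even by Lorentz invariance. Suppose that the difference is nonzero, and let $\phi$ be a nonzero component with the smallest value of $g=k+r$. The $A_\infty$-relations of order $(k,r)$ say that $\phi$ is a Hochschild cocycle of the commutative algebra $H$.

\paragraph{Selection rule.} By degree counting there are two types of components.

In the first type, $\phi$ takes values in $H^0$ and has two arguments from $H^0$, of degrees $n_1$ and $n_2$, and $k$ arguments from $H^1$, lying in $S^{m_i}$. The value has degree $n=n_1+n_2-\sum m_i-2g$. The Clebsch--Gordan rule requires $n_2\le n+n_1+\sum m_i$, that is, $n_1\ge g$. By symmetry $n_2\ge g$.

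In the second type, $\phi$ takes values in $H^1$ and has one argument from $H^0$, of degree $n_1$, and $k+1$ arguments from $H^1$. The value lies in $S^m$ with $m=\sum m_i+2g-n_1$. The rule $m\le\sum m_i+n_1$ again gives $n_1\ge g$.

Thus \emph{$\phi$ vanishes whenever an argument from $H^0$ has degree less than $g$}.

\paragraph{The case $g\ge2$.} Here $\phi$ vanishes if one of its arguments is $1$ or $y^A$. We use induction on the degree of the leftmost argument from $H^0$, which we may take to be $y^Aa$. Write the cocycle condition for the word in which this argument is replaced by the two letters $y^A,a$.

All terms in which $y^A$ remains an argument of $\phi$ vanish. Two terms are left. One is the value that we want. In the other, $y^A$ multiplies its left neighbour or the value of $\phi$, and the leftmost argument from $H^0$ is $a$. This term vanishes by induction. Hence $\phi=0$.

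\paragraph{The case $g=1$.} Now $k=1$ and $r=0$. Homogeneous maps $H^1\to H^0$ can be identified with polynomials in two spinors $y,y'$, and so can homogeneous bilinear forms on $H^1$. The two actions of $H^0$ become multiplication by $y$ and by $y'$. We use the following evident fact.
\begin{quote}
$(\ast)$ A Lorentz covariant linear map from $S^n$ to polynomials of degree $n-2$ in $(y,y')$ is zero.
\end{quote}

\emph{Step 1.} The component $\phi(a,b,\cdot)$ is a two-cocycle of $\CC[y]$ with values in $\CC[y,y']$, and it lowers the degree by two. It vanishes when $a=1$ or $b=1$, and it defines a square-zero extension of $\CC[y]$. By hypothesis $\phi(y^A,y^B,\cdot)=0$, so the lifts $(y^A,0)$ commute in this extension. They therefore generate an algebra splitting $a\mapsto(a,\chi(a))$. The map $\chi$ is covariant and lowers the degree by two, so it vanishes by $(\ast)$. Hence $\phi(a,b,C)=0$.

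\emph{Step 2.} The cocycle condition for the word $(a,c,C,b)$ now reads
\[
\phi(ac,C,b)=a\,\phi(c,C,b)+\phi(a,cC,b).
\]
So $a\mapsto\phi(a,\cdot,b)$ is a derivation. Put $f^A=\phi(y^A,\cdot,b)$ for $b\in S^n$; this is a polynomial of degree $n-1$. From $y^Ay^B=y^By^A$ we get
\[
(y-y')^Af^B=(y-y')^Bf^A .
\]
Thus $f^A=(y-y')^Af$ for a unique polynomial $f$ of degree $n-2$, which depends covariantly on $b$. By $(\ast)$, $f=0$. Hence $\phi(a,C,b)=0$.

\emph{Step 3.} The word $(a,C,b,c)$ gives $a\,\phi(C,b,c)=\phi(aC,b,c)$. Choosing $a\ne0$ with $aC=0$, we get $\phi(C,b,c)=0$.

\emph{Step 4.} The word $(C,a,c,C')$ gives
\[
\phi(C,ac,C')=\phi(Ca,c,C')+\phi(C,a,cC').
\]
Pair the value with $b\in S^n$. We obtain a derivation in $a$ with values in $\CC[y,y']$, which sends $y^A$ to a polynomial of degree $n-1$. The argument of Step 2 gives $\phi(C,a,C')=0$.

\emph{Step 5.} The word $(a,C,b,C')$ gives $\phi(a,Cb,C')=\phi(a,C,bC')$. Take $b=(y^0)^n$ with $bC'=0$. Multiplication by $b$ is surjective on $H^1$, so $\phi(a,C,C')=0$ for all $C$. The mirror argument gives $\phi(C,C',a)=0$.

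In both cases $\phi=0$, a contradiction. $\blacksquare$

\section{Higher orders never terminate}\label{app:nonterm}

\begin{proposition}
Let $m'$ be obtained from the flat-space $A_\infty$-algebra of \cite{SSSV} by any Lorentz invariant $A_\infty$-isomorphism. Then $m'_{n+2}(b,\theta,\dots,\theta)\neq0$ for every $n\geq0$ and every nonzero $b\in S^n\subset H^0$.
\end{proposition}

\begin{proof}
For a formal parameter $t$ define
\[
d_t(b)=\sum_{k\ge1}t^k\,m_{k+1}(b,\theta,\dots,\theta),
\]
and define $d'_t$ from $m'$ in the same way. By Section \ref{sec:FDA} we may compute $m$ from $\cJ$. Since $\theta^2=0$, only one tree contributes, and $m_{k+1}(b,\theta,\dots,\theta)=\pm\theta P_uK^{k-1}b$. This vanishes unless $k=n+1$, so
\[
d_t(b)=\pm\,t^{n+1}\,\theta\,b(u)/n! .
\]

Let $f=(f_1,f_2,\dots)$ be the isomorphism. The only Lorentz singlet in $H^1$ is $\theta$. Hence $\sum_kt^kf_k(\theta,\dots,\theta)=t'\theta$ for an invertible change of variable $t'=t'(t)$.

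The map $F_t(v)=\sum_{k\geq0}t^kf_{k+1}(v,\theta,\dots,\theta)$ is Lorentz invariant and invertible. The morphism relations give $d'_{t'}F_t=F_td_t$. Each of $H^0$ and $H^1$ contains $S^n$ exactly once, so $F_t$ acts on both copies by invertible scalar series. Therefore $d'_{t'}(b)$ vanishes to order exactly $n+1$ in $t'$. Its leading coefficient is $m'_{n+2}(b,\theta,\dots,\theta)$.
\end{proof}

\end{document}
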